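\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\Large Symmetries, Conservation Laws and Nonintegrability of the Modified Camassa-Holm Equation with an Arbitrary Parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the symmetries and conserved quantities of
$$u_t+k(u-u_{xx})^2u_x-u_{xxt}+(u^2-u_x^2)(u_x-u_{xxx})=0$$
among all translation-invariant formal series, local or nonlocal, about a nonzero constant state. For $k\neq0,2$ the only symmetries are the three Lie point symmetries, and there are exactly three independent conserved quantities. This follows from a theorem on a class of equations with an arbitrary function, which also shows that the three known conservation laws of the $b$-family form a complete list for $b\ne0,2,3$. The value $k=0$, which lies outside Novikov's classification, is settled in the quasi-local class.
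\end{abstract}
{\bf MSC Numbers:} 37K10; 35B06; 35Q53; 53A60\\
{\bf Keywords:} Modified Camassa-Holm Equation, Nonlocal Symmetry, Conservation Law, Resonance, Integrability.

\section{Introduction}

An integrable wave equation carries infinitely many symmetries or conserved quantities. For equations of Camassa-Holm type \cite{CH} many of these are nonlocal, so a proof that such an equation has no hidden structure must take nonlocal expressions into account.

With $m=u-u_{xx}$, the modified Camassa-Holm (MCH) equation with a real parameter $k$ reads
\begin{equation}\label{mch}
m_t+(u^2-u_x^2)m_x+km^2u_x=0.
\end{equation}
For $k=2$ it is integrable \cite{Fokas,Fuch,OR,Qiao}. Following a suggestion of Qiao \cite{Qiao}, Durga Devi, Krishnakumar, Sinuvasan and Leach \cite{DKSL} examined the other values. They found three point symmetries, and they concluded from a Painlev\'e test of the travelling-wave reduction that (\ref{mch}) is integrable for every $k$.

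The strongest earlier result known to us points the other way. Novikov's classification \cite[Theorem 5]{Nov} implies that (\ref{mch}) has no \emph{infinite hierarchy} of quasi-local symmetries if $k\neq0,2$. Its hypothesis excludes $k=0$. The situation is similar for the $b$-family
\begin{equation}\label{bfam}
m_t+um_x+bmu_x=0.
\end{equation}
Mikhailov and Novikov \cite{MN} ruled out an infinite hierarchy for $b\ne0,2,3$ (see also \cite{HW}). Degasperis, Holm and Hone \cite{DHH2} found a Lagrangian and three conserved quantities for every $b\neq0$. These results do not say how many symmetries and conservation laws there are.

The purpose of this work is to find all of them, in a class much larger than the quasi-local one. We treat (\ref{mch}) and (\ref{bfam}) together as members of the family
\begin{equation}\label{gen}
m_t+Fm_x+h(m)u_x=0,\qquad F=\sigma(u^2-u_x^2)+\nu u,
\end{equation}
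where $\sigma,\nu$ are real constants and $h$ is any real analytic function on an interval.

Section 2 gives the definitions, the conservation laws and the theorems. Section 3 proves the theorems for $h\not\equiv0$ by an analysis of wave resonances, and Section 4 treats $h\equiv0$. Section 5 explains why the Painlev\'e test of \cite{DKSL} is passed for every $k$.

\section{The Symmetries and Conservation Laws of the modified Camassa-Holm equation}

\subsection{Formal series}

Fix a constant state $m_0$ and put $m=m_0+v$, $u=m_0+\Lambda v$, where $\Lambda=(1-D_x^2)^{-1}$. For a set $S$ of indices write $\xi_S=\sum_{j\in S}\xi_j$.

A \emph{series} is a formal sum $G=\sum_{n\geq0}G_n(v,\dots,v)/n!$, in which the $n$-linear operator $G_n$ sends $e^{i\xi_1x},\dots,e^{i\xi_nx}$ to $G_n(\xi_1,\dots,\xi_n)e^{i(\xi_1+\dots+\xi_n)x}$. The symbol $G_n(\xi)$ is symmetric. It need only be defined and continuous at the real points where $\xi_S\neq0$ for all nonempty $S$.

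A \emph{functional} $I=\sum_{n\geq1}I_n(v,\dots,v)/n!$ is given in the same way by symmetric symbols on the hyperplanes $\xi_1+\dots+\xi_n=0$. They are defined and continuous where no proper partial sum vanishes; in particular $I_1$ is a number. If a series $H$ has everywhere continuous symbols, their restrictions define the functional $\int H:=\int(H-H_0)\,dx$.

Every symbol may also depend polynomially on $t$. No convergence or growth condition is imposed. The definitions therefore cover all functions of finitely many $x$- and $t$-derivatives of $u$ that are analytic at the constant state. They also cover nonlocal expressions formed with $\Lambda$, $D_x^{-1}$ or the Hilbert transform.

We call a series \emph{quasi-local} if its degree in $t$ is bounded and each symbol is a polynomial divided by a product of factors $1+\xi_S^2$. Its integral is then a quasi-local functional. The quasi-local polynomials of \cite{MN,Nov}, expanded about $m_0$, are of this kind.

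Equation (\ref{gen}) takes the form $v_t=K$ with $K$ quasi-local, $K_0=0$ and
\begin{equation}\label{K1}
K_1(\xi)=-i\big(F_0\xi+h_0\omega(\xi)\big),\qquad \omega(\xi)=\xi c(\xi),\quad c(\xi)=\frac1{1+\xi^2}.
\end{equation}
Here $F_0,h_0$ are the values at the constant state. A series $G$ is a \emph{symmetry}, and a functional $I$ is \emph{conserved}, if
\begin{equation}\label{def}
\partial_tG+G'K=K'G,\qquad\text{respectively}\qquad \partial_tI+I'K=0.
\end{equation}
In (\ref{def}) the prime is the Fr\'echet derivative, and the identities are required between symbols wherever these are defined. Since $K_1(0)=0$, the numbers $G_0$ and $I_1$ never depend on $t$.

\subsection{Three conservation laws}

Put
$$\rho(m)=2\sigma m+\nu,\qquad \beta(m)=2\rho(m)-h'(m),$$
so that $F_x=\rho u_x$. For any function $H(m)$, equation (\ref{gen}) gives
$$H_t+(FH)_x=(\rho H-hH')u_x .$$
Since $2mu_x=(u^2-u_x^2)_x$, every solution of $(\rho H-hH')''=0$ is a conserved density. If $h_0\neq0$, this is a regular linear equation of third order. It has solutions
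$$H^{(1)}=v+O(v^3),\qquad H^{(2)}=v^2+O(v^3).$$

Next let $r(m)>0$ and $g(m)$ solve $hr'=-\rho r$ and $hg'=-r$, and write $\partial_\tau=\partial_t+F\partial_x$. Then $r_\tau=F_xr$, $g_\tau=ru_x$ and $r_x=\rho g_x$. Hence $(g_x)_\tau=(ru_x)_x-F_xg_x=r(u-m)$, and
\begin{equation}\label{H3}
H^{(3)}=\frac{g^2+g_x^2}{r}\quad\text{satisfies}\quad H^{(3)}_t+(FH^{(3)})_x=2\Big(gu-\int m\,dg\Big)_x .
\end{equation}
With the normalisation $r(m_0)=1$, $g(m_0)=0$ we have $H^{(3)}=h_0^{-2}(v^2+v_x^2)+O(v^3)$.

For (\ref{mch}) with $m>0$ these constructions give the following densities, whose integrals are linearly independent.

\medskip
{\bf Case 1:} $k\neq0,-2$.
\begin{equation}\label{c1}
\frac1m,\qquad m^{2/k},\qquad m^{-2-2/k}\Big(k^2+(k+2)^2\frac{m_x^2}{m^2}\Big).
\end{equation}

{\bf Case 2:} $k=-2$.
\begin{equation}\label{c2}
\frac1m,\qquad \frac{\log m}m,\qquad \frac1m\Big(\log^2m+\frac{m_x^2}{m^2}\Big).
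\end{equation}

{\bf Case 3:} $k=0$. The equation $(\rho H)''=0$ gives the single density $1/m$.
\medskip

The point symmetries $\partial_x$, $\partial_t$ and $2t\partial_t-u\partial_u$ of \cite{DKSL} correspond to the series
\begin{equation}\label{point}
m_x,\qquad m_t,\qquad m+2tm_t .
\end{equation}

\subsection{Completeness}

\begin{theorem}\label{t1}
Consider (\ref{mch}) about any state $m_0>0$.
\begin{enumerate}
\item[(a)] If $k\neq0,2$, every symmetry is a linear combination of (\ref{point}). Every conserved functional is a linear combination of the integrals of (\ref{c1}), or of (\ref{c2}) when $k=-2$.
\item[(b)] If $k=0$, every quasi-local symmetry is a linear combination of (\ref{point}), and every quasi-local conserved functional is a multiple of $\int 1/m$.
\end{enumerate}
\end{theorem}

Negative states are reduced to positive ones by $u\to-u$. Part (a) comes from a general theorem. Call $m_0$ \emph{nondegenerate} if, at $m_0$,
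\begin{equation}\label{nd}
h\neq0,\qquad\beta\neq0,\qquad(\beta',\,\beta+\rho)\neq(0,0).
\end{equation}

\begin{theorem}\label{t2}
At a nondegenerate state of (\ref{gen}), the conserved functionals are spanned by $\int H^{(1)}$, $\int H^{(2)}$ and $\int H^{(3)}$. Every symmetry with $G_0=0$ is a linear combination of $m_x$ and $m_t$. Hence the symmetries form a space of dimension at most three.
\end{theorem}

For (\ref{mch}) we have $\beta=2(2-k)m$, so Theorem \ref{t2} implies Theorem \ref{t1}(a). For (\ref{bfam}) we have $\beta=2-b$ and $\beta+\rho=3-b$, which gives the next statement.

\begin{corollary}
Let $b\neq0,2,3$ and $m_0>0$. The symmetries of (\ref{bfam}) are spanned by $m_x$, $m_t$ and $m+tm_t$. Its conserved functionals are spanned by the three of \cite{DHH2},
$$\int m,\qquad\int m^{1/b},\qquad\int m^{-1/b}\Big(1+\frac{m_x^2}{b^2m^2}\Big),$$
with $m\log m$ in place of $m^{1/b}$ when $b=1$.
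\end{corollary}

\begin{corollary}
Let $h\not\equiv0$. Equation (\ref{gen}) has exactly three independent conserved functionals at every state outside a discrete set, unless for some constant $\kappa$
\begin{equation}\label{exc}
h=2\sigma m^2+2\nu m+\kappa,\qquad\text{or}\qquad\sigma=0,\quad h=3\nu m+\kappa .
\end{equation}
In the cases (\ref{exc}) there is a fourth at every state with $h_0\ne0$.
\end{corollary}

\begin{proof}
By analyticity, (\ref{nd}) holds outside a discrete set unless $\beta\equiv0$ or $\beta'\equiv\beta+\rho\equiv0$. These are the two cases (\ref{exc}). In the first, $m_t=-(Fm)_x-(\nu m+\kappa)u_x$, and $\int um$ is conserved. In the second, $m_t=-\frac\nu2D_x(4-D_x^2)u^2-\kappa u_x$, and $\int m(4-D_x^2)^{-1}u$ is conserved. The quadratic symbols of these functionals are not polynomials, whereas those of the $\int H^{(j)}$ are.
\end{proof}

The nonlinear equations in (\ref{exc}) are known to be integrable. They are the Fokas equation \cite{Fokas}, which contains the Camassa-Holm equation and the case $k=2$, and the Degasperis-Procesi equation \cite{DHH1}.

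\section{Resonance Analysis}

Zakharov and Schulman \cite{ZS} observed that an additional conserved quantity forces an alternative on each resonance: either the scattering amplitude vanishes, or the quadratic part of the quantity gives a collision invariant. Balk and Ferapontov \cite{BF} connected four-wave collision invariants with web geometry. See \cite{DU,SY} for applications of the criterion to other equations, and \cite{FGP} for the cancellation of resonant terms in the Degasperis-Procesi equation.

We prove the form of the alternative that we need and then compute both of its ingredients for (\ref{gen}). Throughout this section $m_0$ is nondegenerate.

\begin{lemma}\label{lead}
A symmetry with $G_0=0$ is independent of $t$, and it is zero if $G_1=0$. A conserved functional with $I_1=0$ is independent of $t$, and it is zero if $I_2=0$.
\end{lemma}

\begin{proof}
Let $\delta_n=\sum_j\omega(\xi_j)-\omega(\sum_j\xi_j)$. By (\ref{def}), $\partial_tG_n-ih_0\delta_nG_n$ is a linear expression in $G_0,\dots,G_{n-1}$ whose coefficients do not contain $t$. Since $\delta_1=0$, we get $\partial_tG_1=0$. For $n\geq2$ the rational function $\delta_n$ is not zero, as the point $(1,1,0,\dots,0)$ shows. Where $\delta_n\neq0$, a right-hand side independent of $t$ admits exactly one solution polynomial in $t$, and that solution is constant. Continuity and induction give the claim.

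The proof for $I$ is the same. On the hyperplane $\delta_2=0$, while for $n\geq3$ we have $\delta_n\neq0$ at $(1,1,-2,0,\dots,0)$.
\end{proof}

\subsection{Reciprocal transformation}

Define $q(m)$ by $hq'=-1$, $q(m_0)=0$, and normalise $r(m_0)=1$, $g(m_0)=0$. As functions of $q$,
$$m_q=-h,\qquad r_q=\rho r,\qquad g_q=r.$$
Consider the following system in new independent variables $y,\tau$:
\begin{equation}\label{rec}
u_y=rq_\tau,\qquad q_{y\tau}=r(u-m).
\end{equation}
Given a solution, put $F=\sigma(u^2-q_\tau^2)+\nu u$. Then $F_y=\rho rq_\tau=r_\tau$, so we may set $dx=r\,dy+F\,d\tau$ and $t=\tau$. This gives $\partial_y=r\partial_x$ and $\partial_\tau=\partial_t+F\partial_x$. Thus $u_x=q_\tau$, $u_{xx}=u-m$ and $m_\tau=-hu_x$, which is (\ref{gen}).

Put $s=-h_0\tau$, $\mathcal C=\partial_y^{-1}\partial_s$ and $u=m_0-h_0\mathcal Cg$. Then (\ref{rec}) becomes
\begin{equation}\label{scalar}
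g_q\,\mathcal Cg-q_{ys}-U(q)=0,\qquad U=r\,\frac{m_0-m}{h_0}.
\end{equation}
Let $g_n,U_n$ be the $n$th derivatives with respect to $q$ at $q=0$. In the coefficients below, $\rho,\beta,h$ and their derivatives are evaluated at $m_0$. We have $g_1=U_1=1$ and
\begin{equation}\label{coef}
g_2=\rho,\quad g_3=\rho^2-h\rho',\quad U_2=\beta,\quad U_3=3g_3-3\rho h'+hh''+h'^2 .
\end{equation}

\subsection{Resonance Test}

Let $N\geq4$, and write $\omega_j=\omega(\xi_j)$ and $\omega_S=\sum_{j\in S}\omega_j$. Suppose that $\sum_1^N\xi_j=\sum_1^N\omega_j=0$ and that $\xi_S\neq0$ for all nonempty proper $S$. Put
$$c_S=\omega_S/\xi_S,\qquad L_S=c_S(1+\xi_S^2)-1 .$$
Both are unchanged when $S$ is replaced by its complement $S^c$, and $L_S=0$ if $|S|=1$. We call $(\xi_1,\dots,\xi_N)$ a \emph{primitive resonance} if $L_S\neq0$ for $2\leq|S|\leq N-2$.

To a partition of $\{1,\dots,N\}$ into $n\geq3$ blocks we attach the number
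\begin{equation}\label{vertex}
V=\sum g_l\,g_{n-l}\,c_S-U_{n-1}.
\end{equation}
The sum runs over the unordered divisions of the blocks into two nonempty groups, of $l$ and $n-l$ blocks, and $S$ is the union of either group.

Consider the trees with leaves $1,\dots,N$ whose inner vertices have valence at least three. Each inner vertex determines a partition of the leaves, and each inner edge determines a pair $S,S^c$. The \emph{amplitude} $T_N$ is the sum over these trees of the product of the factors $V$ at the inner vertices and $-1/L_S$ at the inner edges.

\begin{lemma}\label{test}
At a primitive resonance with $T_N\neq0$, every symmetry with $G_0=0$ and every conserved functional with $I_1=0$ satisfy
\begin{equation}\label{inv}
\sum_{j=1}^{N-1}G_1(\xi_j)=G_1(-\xi_N),\qquad\sum_{j=1}^N\omega_jI_2(\xi_j,-\xi_j)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take commuting parameters $\epsilon_j$ with $\epsilon_j^2=0$, and let $\epsilon_S=\prod_{j\in S}\epsilon_j$. All sums below are then finite. We first work modulo $\epsilon_1\cdots\epsilon_N$ and solve (\ref{scalar}) by
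$$q=\sum_Sq_S\,\epsilon_S\,e^{i(\xi_Sy+\omega_Ss)},\qquad q_{\{j\}}=1,$$
where $S$ runs over the nonempty proper subsets. The nonlinear terms of (\ref{scalar}) contribute to mode $S$ the amount
$$f_S=\sum V(S_1,\dots,S_l,S^c)\,q_{S_1}\cdots q_{S_l},$$
summed over the partitions of $S$ into $l\geq2$ blocks. The linear part $\mathcal C-\partial_y\partial_s-1$ multiplies this mode by $L_S$. For $2\leq|S|\leq N-2$ we therefore take $q_S=-f_S/L_S$. Iterating this formula gives $f_S=T_N$ for each $S=\{j\}^c$. For such $S$ the linear part sends $se^{i(\xi_Sy+\omega_Ss)}$ to $(i/\omega_j)e^{i(\xi_Sy+\omega_Ss)}$, so we take $q_S=i\omega_jT_Ns$.

The change of variable is $x=y+F_0\tau+\partial_y^{-1}(r-1)$. It is inverted by a finite iteration. The coefficient of mode $S$ in $v(x,t)$ is then $-h_0q_S$ plus a polynomial in the coefficients belonging to proper subsets of $S$. Thus
$$v=\sum_Sv_S\,\epsilon_S\,e^{i\theta_S},\qquad\theta_S=\xi_S(x-F_0t)-h_0\omega_St,$$
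where $v_{\{j\}}=-h_0$, the $v_S$ with $|S|\leq N-2$ are constant, and
\begin{equation}\label{sec}
\dot v_{\{j\}^c}=ih_0^2\,\omega_jT_N .
\end{equation}
We add a term $\epsilon_1\cdots\epsilon_Nv_*(t)$, found by integration in $t$, so that $v$ solves $v_t=K$ exactly. By Lemma \ref{lead}, $G$ and $I$ do not contain $t$.

By (\ref{def}), the sum of $I_l(\xi_{S_1},\dots,\xi_{S_l})v_{S_1}\cdots v_{S_l}$ over all partitions of $\{1,\dots,N\}$ is constant in time. It does not contain $v_*$, because $I_1=0$. By (\ref{sec}) its derivative is $-ih_0^3T_N\sum_j\omega_jI_2(\xi_j,-\xi_j)$. This proves the second identity.

Now set $\epsilon_N=0$. Both $G[v]$ and $\sum_jG_1(\xi_j)\epsilon_j\,\partial v/\partial\epsilon_j$ solve the equation linearised about $v$. Write their difference as $\sum d_S\epsilon_Se^{i\theta_S}$. Then $d_{\{j\}}=0$, and $d_S$ is constant for $|S|\leq N-2$. If $d$ vanishes on all proper subsets of $S$, the linearised equation gives $\dot d_S=ih_0\omega(\xi_S)L_Sd_S$. By induction $d_S=0$ for $|S|\leq N-2$, and $\dot d_S=0$ for $S=\{N\}^c$. For this last set, however,
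$$\dot d_S=\Big(G_1(-\xi_N)-\sum_{j<N}G_1(\xi_j)\Big)\dot v_S ,$$
and (\ref{sec}) gives the first identity.
\end{proof}

\subsection{Four waves}

Let $e_1,\dots,e_4$ be the elementary symmetric functions of $\xi_1,\dots,\xi_4$. Consider the real surface
$$\Sigma:\qquad e_1=0,\qquad e_2+e_4=3 .$$
On it $e_4=3+\frac12\sum\xi_j^2>0$.

\begin{lemma}\label{four}
On $\Sigma$ we have $\sum\omega_j=0$ and $\sum c(\xi_j)=1$. A point of $\Sigma$ at which the $|\xi_j|$ are distinct is a primitive resonance, and
\begin{equation}\label{T4}
T_4=h\beta'+\frac{3\beta(\beta+\rho)}{\xi_1\xi_2\xi_3\xi_4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\xi_1\xi_2$, $\tilde p=\xi_3\xi_4$ and $\Delta=p+\tilde p-2$. Since $e_2=p+\tilde p-\xi_{12}^2$, the second equation of $\Sigma$ is
\begin{equation}\label{pp}
(1+p)(1+\tilde p)=4+\xi_{12}^2 .
\end{equation}
Hence $(1+\xi_1^2)(1+\xi_2^2)=(1-p)^2+\xi_{12}^2=(1+p)\Delta$. It follows that $\Delta\neq0$ and
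$$\omega_1+\omega_2=\frac{\xi_{12}}\Delta,\qquad c_1+c_2=\frac{\tilde p-1}\Delta .$$
Adding the corresponding formulae for the pair $3,4$ proves the two identities. If the $|\xi_j|$ are distinct, no proper partial sum vanishes, and
$$c_{12}=\frac1\Delta,\qquad L_{12}=\frac{p\tilde p}\Delta\neq0 .$$
The same holds for the other pairs, so the resonance is primitive.

There are four trees. The one without an inner edge contributes $g_3-U_3+\rho^2(c_{12}+c_{13}+c_{14})$. The tree separating $\{1,2\}$ from $\{3,4\}$ has vertex factors $\rho\tilde p/\Delta-\beta$ and $\rho p/\Delta-\beta$. Together with the term $\rho^2c_{12}$ it contributes
$$\frac{\rho^2}\Delta-\frac{(\rho\tilde p-\beta\Delta)(\rho p-\beta\Delta)}{\Delta\,p\tilde p}=\frac{\rho\beta(p+\tilde p)-\beta^2\Delta}{e_4}.$$
Over the three pairings, $p+\tilde p$ sums to $e_2=3-e_4$ and $\Delta$ sums to $-3-e_4$. Therefore
$$T_4=g_3-U_3+\beta^2-\rho\beta+\frac{3\beta(\beta+\rho)}{e_4}.$$
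By (\ref{coef}) the constant part equals $2h\rho'-hh''=h\beta'$.
\end{proof}

For (\ref{mch}) and (\ref{bfam}) respectively, the amplitude is
$$T_4=2(2-k)m_0^2\Big(k+\frac{6(3-k)}{e_4}\Big),\qquad T_4=\frac{3(b-2)(b-3)}{e_4}.$$

Let $\Sigma_*$ be the open part of $\Sigma$ on which the $|\xi_j|$ are distinct and $T_4\neq0$. It is invariant under permutations and under $\xi\to-\xi$.

\begin{lemma}\label{web}
Every nonzero real number is a coordinate of a point of $\Sigma_*$. If $\psi$ is odd and continuous on $\mathbb R\setminus\{0\}$ and $\sum_j\psi(\xi_j)=0$ on $\Sigma_*$, then $\psi$ is a linear combination of $\xi$, $\omega(\xi)$ and $\sgn\xi$.
\end{lemma}

\begin{proof}
Fix $\xi_1>0$, take $\xi_2$ large and define $\tilde p$ by (\ref{pp}). Then $\tilde p\sim\xi_2/\xi_1$, so the roots $\xi_3,\xi_4$ of $z^2+\xi_{12}z+\tilde p$ are negative and distinct. Neither equals $-\xi_1$ or $-\xi_2$, because
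$$(1+p)(p-\tilde p)=(\xi_1^2-1)(\xi_2^2-1)-4\neq0 .$$
Since $e_4\to\infty$, (\ref{nd}) and (\ref{T4}) give $T_4\neq0$ for large $\xi_2$. This proves the first assertion.

On $\Sigma_*$ any two of the $\xi_j$ are local coordinates. Indeed, if $de_1=d\xi_3=d\xi_4=0$, then $d(e_2+e_4)=(1+\tilde p)(\xi_2-\xi_1)\,d\xi_1$, and the coefficient is not zero.

Near a point of $\Sigma_*$ consider all relations $\sum\psi_j(\xi_j)=\text{const}$ with continuous $\psi_j$. Modulo constants they form a space of dimension at most three. This is Bol's bound \cite{BB}, and we recall the proof in order to cover continuous functions. Differentiate the relation $l$ times in local coordinates, in the sense of distributions. This expresses $\sum_j\psi_j^{(l)}(\xi_j)(d\xi_j)^l$ linearly through the derivatives of orders $1,\dots,l-1$, with smooth coefficients. The $d\xi_j$ are pairwise independent, so for $l\leq3$ the four powers $(d\xi_j)^l$ span the binary forms of degree $l$. For $l=3$ we can therefore solve for the four third derivatives. The eight-component vector $\Psi=(\psi_j'(\xi_j),\psi_j''(\xi_j))$ thus satisfies a system $d\Psi=A\Psi$ with smooth coefficients. By bootstrapping it is smooth, and it is determined by its value at one point. At that point the cases $l=1,2$ impose $2+3$ independent conditions. This leaves at most three dimensions.

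By Lemma \ref{four}, the functions $\xi$, $\omega$ and $c$ give three such relations, and $1,\omega',c'$ are linearly independent on every interval. Hence $\psi'=a_1+a_2\omega'+a_3c'$ near the four coordinates of any point of $\Sigma_*$, with the same constants for all four. By the first assertion, these constants are locally constant functions on $\mathbb R\setminus\{0\}$. They agree on the two half-lines, because a point of $\Sigma_*$ has coordinates of both signs. Since $\psi'$ is even and $c'$ is odd, $a_3=0$. Integration on each half-line completes the proof.
\end{proof}

\subsection{Five waves}

It remains to remove the function $\sgn\xi$. We add a fifth wave of small wave number, as in the soft limits of scattering theory \cite{Wein}.

\begin{lemma}\label{five}
There is a primitive resonance with $N=5$ and $T_5\neq0$.
\end{lemma}

\begin{proof}
Let
$$\chi(\xi)=\frac\rho\xi-\frac{\beta(1+\xi^2)}{\xi(3+\xi^2)}.$$
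Since $\beta\neq0$, this odd rational function has a pole at $i\sqrt3$. By Lemma \ref{web} there is a point $\xi^0\in\Sigma_*$ with $\sum_j\chi(\xi_j^0)\neq0$. The four numbers $c(\xi^0_j)$ are distinct and $\omega'=2c^2-c$, so the $\omega'(\xi^0_j)$ are not all equal. The implicit function theorem gives solutions of $\sum_1^5\xi_j=\sum_1^5\omega_j=0$ for all small $\xi_5$, with $(\xi_1,\dots,\xi_4)\to\xi^0$ as $\xi_5\to0$.

In this limit all the $c_S$ remain bounded, and the $L_{ij}$ with $i,j\leq4$ remain away from zero. Moreover
$$L_{j5}=\frac{\omega_j+\omega_5}{\omega(\xi_j+\xi_5)}-1=\xi_5\,\frac{\xi_j(3+\xi_j^2)}{1+\xi_j^2}+O(\xi_5^2).$$
So the resonance is primitive for small $\xi_5\neq0$.

Only trees with an edge cutting off a pair $\{j,5\}$ can give unbounded contributions, and a tree has at most one such edge. The factor at the vertex joining $j$ and $5$ tends to $\rho(1+2c(\xi_j^0))-\beta$. The sum over the remaining parts of these trees tends to $T_4(\xi^0)$. Therefore
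$$\lim_{\xi_5\to0}\xi_5T_5=-T_4(\xi^0)\sum_{j=1}^4\chi(\xi^0_j)\neq0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $I$ be conserved. After subtracting a multiple of $\int H^{(1)}$ we have $I_1=0$. By Lemmas \ref{test} and \ref{web},
$$\omega(\xi)I_2(\xi,-\xi)=a_1\xi+a_2\omega(\xi)+a_3\sgn\xi .$$
At the resonance of Lemma \ref{five}, (\ref{inv}) gives $a_3\sum_1^5\sgn\xi_j=0$. A sum of five signs is not zero, so $a_3=0$ and $I_2=a_1(1+\xi^2)+a_2$. This is the quadratic symbol of a combination of $\int H^{(2)}$ and $\int H^{(3)}$. By Lemma \ref{lead}, $I$ equals that combination.

Let $G$ be a symmetry with $G_0=0$, and put $E(\xi)=G_1(\xi)+G_1(-\xi)$. Adding (\ref{inv}) at a point of $\Sigma_*$ and at its negative gives $\sum_lE(\xi_l)=2E(\xi_4)$. The same holds with any index in place of $4$, so all the $E(\xi_j)$ vanish. Thus $G_1$ is odd, and as before it is a combination of $\xi$ and $\omega$. By (\ref{K1}) it is the linear symbol of a combination of $m_x$ and $m_t$. By Lemma \ref{lead}, $G$ equals that combination.
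\end{proof}

\section{The equation without linear dispersion}

When $h\equiv0$ all waves are resonant, and the test above gives no information. We use instead the long-wave limit and the pseudo-differential expansions of \cite{MN}. In this section all series and functionals are quasi-local.

\begin{theorem}\label{t3}
Let $h\equiv0$ and $\rho(m_0)\neq0$. The symmetries of (\ref{gen}) that are independent of $t$ are spanned by $m_x$ and $m_t$. The conserved functionals are the multiples of $\int v/\rho(m)$.
\end{theorem}

This covers both $k=0$ and $b=0$. Here $K=-F_0v_x-\rho(m_0)(\Lambda v)v_x+O(v^3)$, and the first term drops out of (\ref{def}). So the lowest homogeneous term of a $t$-independent symmetry or conserved functional has the same property for the equation
\begin{equation}\label{red}
v_t=wv_x,\qquad w=\Lambda v .
\end{equation}
Write $D=D_x$, $v_j=D^jv$ and $\D=D_t-wD$, with $D_t$ taken along (\ref{red}).

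Taylor expansion of its symbol at the origin writes a homogeneous series $Z\neq0$ as a sum of differential polynomials, graded by the number of derivatives. Let $\bar Z$ be the lowest nonzero part. The lowest part of $\D$ is the derivation $\D_0$ with $\D_0v_j=D^j(vv_1)-vv_{j+1}$. The next lemma uses a monomial ordering familiar from the study of perturbations of the Hopf equation \cite{LZ}.

\begin{lemma}\label{hopf}
Let $Z$ have degree $n$ and let $\D_0\bar Z=\lambda v_1\bar Z$. Then $\lambda\geq0$. If $\lambda=0$, $\bar Z$ is a multiple of $v^n$. If $\lambda=1$, it is a multiple of $v^{n-1}v_1$.
\end{lemma}

\begin{proof}
We have $\D_0v=0$ and $\D_0v_1=v_1^2$. For $j\geq2$, $\D_0v_j$ is $(j+1)v_1v_j$ plus products of $v_2,\dots,v_{j-1}$. Order the monomials lexicographically, starting from the highest derivative. If $\prod v_j^{a_j}$ is the leading monomial of $\bar Z$, then $\lambda=a_1+\sum_{j\geq2}(j+1)a_j$. All three claims follow.
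\end{proof}

\begin{lemma}\label{nocons}
Equation (\ref{red}) has no nonzero $t$-independent conserved functional that is homogeneous of degree $n\geq2$.
\end{lemma}

\begin{proof}
The variational derivative $\Gamma$ of such a functional satisfies the adjoint linearised equation $\D\Gamma=w_x\Gamma-\Lambda(v_1\Gamma)$. Hence $\D_0\bar\Gamma=0$, and $I_n(0,\dots,0)\neq0$ by Lemma \ref{hopf}. Conservation means that
$$\sum_{i<j}\big(\xi_ic(\xi_j)+\xi_jc(\xi_i)\big)I_n(\xi_i+\xi_j,\dots)=0\quad\text{when}\quad\xi_1+\dots+\xi_{n+1}=0,$$
where the dots stand for the remaining variables. Setting $\xi_{n+1}=0$ shows that $I_n(\,\cdot\,,0)$ satisfies the same identity with $n-1$ in place of $n$. So $\varphi(\xi)=I_n(\xi,-\xi,0,\dots,0)$ is a nonzero even rational function satisfying it with $n=2$. At $(\xi,\xi,-2\xi)$ this gives
$$\frac{\varphi(2\xi)}{\varphi(\xi)}=\frac{1+7\xi^2}{1+4\xi^2}.$$
As $\xi\to\infty$ the left side tends to an integer power of $2$ and the right side to $7/4$, a contradiction.
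\end{proof}

\begin{lemma}\label{nosym}
Every homogeneous $t$-independent symmetry of (\ref{red}) is a multiple of $v_x$ or of $wv_x$.
\end{lemma}

\begin{proof}
A symmetry $G\neq0$ of degree $n$ satisfies $\D G=v_1\Lambda G$. By Lemma \ref{hopf}, $n\geq1$ and we may take $\bar G=v^{n-1}v_1$. So the symmetries of each degree form a space of dimension at most one, which settles $n=1,2$. The substitution $\xi\to-\xi$ preserves symmetries, so the symbol of $G$ is odd. Suppose that $n\geq3$.

\emph{Step 1.} Expanding the symbol in one variable at infinity writes $G'$ as a pseudo-differential series $\sum_{j\leq d}W_jD^j$ with quasi-local coefficients. Let $R=wD+v_1\Lambda$ be the linearisation of (\ref{red}). The Fr\'echet derivative of the symmetry condition is
$$D_t(G')+G'R-RG'=(\Lambda G)D+G_x\Lambda .$$
If $d\geq2$, the coefficient of $D^d$ gives $\D W_d=-d\,w_xW_d$, so $W_d=0$ by Lemma \ref{hopf}. Thus $d\leq1$, and $W=W_1$ satisfies $\D W+w_xW=\Lambda G$.

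Since $\D v_1=w_xv_1$, we obtain $\D(G-Wv_1)=0$. The symbol of $G-Wv_1$ vanishes at the origin, so $G=Wv_1$ by Lemma \ref{hopf}. Hence $\bar W=v^{n-1}$, the symbol of $W$ is even, and
\begin{equation}\label{W}
\D W+w_xW=\Lambda(Wv_1).
\end{equation}

\emph{Step 2.} The Fr\'echet derivative of (\ref{W}) is the operator identity
$$D_t(W')+W'R-(wD-w_x+\Lambda\circ v_1)W'=(\Lambda\circ W-W\Lambda)D+W_x\Lambda .$$
Since $\Lambda=-D^{-2}-D^{-4}-\cdots$, the right side is $W_xD^{-2}$ plus terms of lower order. If $W'=ZD^e+\cdots$, the left side is $(\D Z+(e+1)w_xZ)D^e+\cdots$.

For $e\geq0$, Lemma \ref{hopf} gives $Z=0$. For $e=-1$ we have $\D Z=0$. The symbol of $Z$ is then odd, so it vanishes at the origin, and again $Z=0$. We may therefore take $e=-2$, and
$$D_tZ=D(wZ+W).$$
The terms with one derivative show that $\bar Z=(1-n)v^{n-2}$.

\emph{Step 3.} The last identity gives $D_t(vZ)=D(vwZ+vW)-G$. The functional $\int G$ is conserved, because $\int(wG_x+v_1\Lambda G)=0$. By Lemma \ref{nocons} it is zero. Hence $\int vZ$ is conserved. It has degree $n-1\geq2$, and its symbol does not vanish at the origin. This contradicts Lemma \ref{nocons}.
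\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{nosym}, a $t$-independent symmetry has no constant term, and its terms of degrees one and two can be removed by subtracting multiples of $m_x$ and $K+F_0m_x$. The same lemma shows that the remainder is zero.

The density $H=v/\rho(m)$ is conserved, since $(\rho H)''=0$, and its linear term is not zero. By Lemma \ref{nocons}, a $t$-independent conserved functional with $I_1=0$ vanishes. If $I$ had degree $l\geq1$ in $t$, then $\partial_t^lI$ would be a nonzero functional of that kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Only the symmetries containing $t$ remain. Note that $\partial_t$ maps symmetries to symmetries. Let $G$ have degree one in $t$. After subtracting a multiple of $m+2tm_t$, we have $G=\tilde G+atm_x$ with $\tilde G$ independent of $t$.

Let $\phi(m)$ be the part of $\tilde G$ without derivatives. Since $K=-m^2m_x+\cdots$, the terms of (\ref{def}) with one derivative give $a+2m\phi=0$. Next, differentiate the conservation law $(1/m)_t+(F/m-2u)_x=0$ along $G$. This shows that $\int\tilde G/m^2$ is conserved, so it is a multiple of $\int1/m$. Comparing the symbols at the origin, we see that $\phi/m^2=-a/(2m^3)$ is a combination of $1$ and $1/m$. Hence $a=0$, and $G$ is a combination of (\ref{point}).

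If $G$ had degree $l\geq2$ in $t$, then $\partial_t^{l-1}G$ would have degree one in $t$ and no constant term. No combination of (\ref{point}) has both properties, because $m_0\neq0$.
\end{proof}

\section{Painlev\'e Analysis}

We now compare Theorem \ref{t1} with the test in \cite{DKSL}. For $u=Q(x-Ct)$ put $M=Q-Q''$ and $P=C-Q^2+Q'^2$. Then $P'=-2MQ'$, and (\ref{mch}) reduces to
\begin{equation}\label{ode}
PM'=kM^2Q' .
\end{equation}
In \cite{DKSL} it is found that $1/Q$ has a Laurent series with a simple pole and resonances $-1,0,1$.

This already follows from Cauchy's theorem. Equation (\ref{ode}) is regular wherever $P\neq0$. It therefore has holomorphic solutions with a simple zero at an arbitrary point, with $Q'$ generic and $Q''$ arbitrary there. The series for $1/Q$ describes these regular points of $Q$ and says nothing about its singularities.

Solvability of (\ref{ode}) does not single out any value of $k$ either. Where $P\neq0$ we have $(P^{k/2}M)'=0$. Hence $P^{1+k/2}$, or $\log P$ when $k=-2$, is an affine function of $Q$. The reduction is thus solvable by quadratures for every $k$, although by Theorem \ref{t1} the partial differential equation has no higher symmetry of the kind considered there when $k\neq2$.

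\section{Conclusion}

For $k\neq0,2$ the MCH equation has exactly three independent symmetries and three independent conserved quantities, even when nonlocal and divergent series are admitted. The same holds for the $b$-family with $b\neq0,2,3$. For $k=0$ there are three quasi-local symmetries and one quasi-local conserved quantity. In the sense of symmetries and conservation laws, (\ref{mch}) is therefore integrable only for $k=2$, contrary to the conclusion of \cite{DKSL}. In the class (\ref{gen}) with $h\not\equiv0$, a fourth conserved quantity at a generic state already forces the Fokas or the Degasperis-Procesi equation, or their linear limit.

Expressions that contain $x$ explicitly, or that have no expansion about a nonzero constant state, lie outside these theorems.

\end{document}
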